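\documentclass[12pt, oneside]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{typearea}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ch}{\mathrm{Ch}}
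\newcommand{\Ce}{\mathrm{Ce}}
\newcommand{\BB}{\mathrm{BB}}
\newcommand{\hCh}{\widehat{\mathrm{Ch}}{}}
\newcommand{\hdeg}{\widehat{\deg}}
\DeclareMathOperator{\dv}{div}
\renewcommand{\bar}{\overline}
\renewcommand{\hat}{\widehat}

\title[Ceresa heights by Tate's argument]{The heights of generalized Ceresa cycles by Tate's argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gu's formula, which expresses the Beilinson--Bloch height of a generalized Ceresa cycle on an abelian variety as an adelic intersection number. After polarizing the formula, we show that its two sides differ by at most a constant times the degree of a cycle. Multiplication by $n$ scales the two sides faster than it scales the degree, so they are equal.
\end{abstract}

\maketitle

\section{Introduction}
Fix a number field $K$, a $g$-dimensional abelian variety $A/K$, and a rigidified line bundle $L$ on $A$ which is ample and symmetric. Write $\bar L$ for $L$ with its canonical adelic metric. With $m,p_1,p_2:A\times A\to A$ denoting the sum and the two projections, put
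\[
\bar Q=m^*\bar L-p_1^*\bar L-p_2^*\bar L,
\qquad
\cF_L(Z)=p_{2,*}\bigl(p_1^*Z\cdot e^{c_1(Q)}\bigr)\quad\text{for }Z\in\Ch^*(A).
\]
A $d$-dimensional cycle $V$ on $A$, with rational coefficients, gives rise to the homologically trivial cycle $\Ce(V)=\frac12(V-[-1]_*V)$. Following Gu \cite{Gu}, we call it the \emph{generalized Ceresa cycle} of $V$, and we consider its height
\[
h_{\BB,\cF}(\Ce(V))=\frac{(-1)^d}{[K:\Q]}\langle \Ce(V),\cF_L\Ce(V)\rangle_{\BB}.
\]
The Beilinson--Bloch pairing is recalled in Section~\ref{sec:notation}. In such expressions, only the component of the Fourier transform in the complementary codimension is used.

For a curve $C$ in its Jacobian, work of Zhang \cite[Theorems~1.5.6 and~2.3.5]{Zhang10} shows that this height is $-\bar Q^3\cdot[C\times C]/(6[K:\Q])$. Gu proved the general formula \cite[Theorem~1.3]{Gu}:

\begin{thm}[Main Theorem, Gu]\label{thm:main}
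For every cycle $V$ of pure dimension $d$ on $A$,
\[
h_{\BB,\cF}(\Ce(V))=\frac{(-1)^d}{(2d+1)!\,[K:\Q]}\,\bar Q^{2d+1}\cdot[V\times V].
\]
\end{thm}

Our purpose is to give a simpler proof. We let the two copies of the cycle vary independently, and prove the following statement, of which Theorem~\ref{thm:main} is the case $W=z=\Ce(V)$.

\begin{thm}[Bilinear version]\label{thm:bilinear}
Let $0\le d\le e<g$ and $k=d+e+1$. Let $W$ be a cycle of dimension $d$ on $A$, and let $z$ be a homologically trivial cycle of dimension $e$. Then
\[
\langle z,\cF_LW\rangle_{\BB}=\frac1{k!}\,\bar Q^{k}\cdot[W\times z].
\]
\end{thm}

The proof is the argument by which one shows that the N\'eron--Tate height is unique. Fix $z$, and regard the two sides as functions of an effective cycle $W$.
\begin{itemize}
\item They differ by $O(\deg_LW)$. This is a general estimate on heights, proved in Section~\ref{sec:naive}. It uses neither the group law nor any special feature of the canonical metric.
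\item Replacing $W$ by $[n]_*W$ multiplies both sides by $n^k$, and multiplies $\deg_LW$ by $n^{2d}$.
\end{itemize}
Since $k>2d$, the difference is zero.

\begin{rmk}
The proof in \cite{Gu} turns $\bar Q^{2d+1}$ into an arithmetic cycle by means of \cite[Lemma~2.1.2]{Zhang10}, and then shows that this cycle is numerically trivial on every special fiber. The second step \cite[Theorem~3.5]{Gu} uses de Jong's alterations \cite{deJong}, the Fulger--Lehmann norm on numerical cycle classes \cite{FL}, and a double limit of nef models. We need neither step. An error of size $O(\deg_LW)$ is harmless to us, so we can replace the canonical metric by Fubini--Study metrics. Apart from formal properties of heights, we use only that Chern classes generate the Chow ring of a regular model.
\end{rmk}

The definition of $\langle z,\cdot\rangle_{\BB}$ involves an admissible extension of $z$, which exists by a theorem of K\"unnemann. We need that theorem only to give a meaning to the left-hand sides above. In Section~\ref{sec:admissible}, which is not used in the proof, we show that our estimate also produces an admissible extension of the Fourier transform, as Gu's method does, and gives the same formula without appeal to K\"unnemann's existence theorem.

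\subsection{Conventions}
Cycles and Chow groups have rational coefficients. As in \cite{Gu,Zhang10}, vertical arithmetic cycles may have real coefficients. Models are flat and projective over $\cO_K$, and their products are taken over $\cO_K$. Line bundles are written additively, and their pull-backs along projections are often left implicit.

\subsection{Acknowledgements}
The formula is Gu's, and the inequality $2d+1>2d$ is also what makes his estimate on the special fibers work. The scaling argument is Tate's; it was extended to heights of subvarieties in \cite{Philippon,Gubler,Zhang95}. The reduction of Chern classes to line bundles through Segre classes is standard \cite{Fulton,Elkik}. An arithmetic Fourier transform in the case of good reduction appears in \cite{Kun94}. Bounds by the degree of a test cycle and Chern classes are also the basis of Gao's recent theory of adelic cycles \cite{Gao}, which we do not use.

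\subsection{Disclosure of AI use}
This note, including its proofs, was produced by an AI system.

\section{Notations}\label{sec:notation}
\subsection{The Beilinson--Bloch pairing}
Let $\cX$ be a regular model of a smooth projective variety. For $x\in\hCh^c(\cX)$, let $\omega(x)$ be its curvature form. The kernel of $\hCh^c(\cX)\to\Ch^c(\cX)$ consists of the classes $a(\eta)=(0,\eta)$ with $\eta$ a smooth form, and $x\cdot a(\eta)=a(\omega(x)\wedge\eta)$; see \cite{GS1}. The height of a $c$-dimensional cycle $\cZ$ on $\cX$ with respect to $x$ is
\[
(x\mid\cZ)=\hdeg\bigl(x\cdot(\cZ,\gamma)\bigr)-\frac12\int_{\cX(\CC)}\omega(x)\wedge\gamma ,
\]
where $\gamma$ is any Green current for $\cZ$. By \cite[\S2.3]{BGS}, we have
\begin{equation}\label{eq:functorial}
(a(\eta)\mid\cZ)=\frac12\int_{\cZ(\CC)}\eta,\qquad
(f^*x\mid\cZ)=(x\mid f_*\cZ),\qquad
(f_*x\mid\cZ)=(x\mid f^*\cZ)
\end{equation}
for smooth morphisms $f$ between regular models. If $\omega(x)=0$, the integral in the definition is zero. Then $(x\mid\cZ)$ depends only on the class of $\cZ$ in $\Ch^*(\cX)$, and associativity gives, for every hermitian line bundle $\bar\cM$,
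\begin{equation}\label{eq:flat}
(x\cdot\hat c_1(\bar\cM)\mid\cZ)=(x\mid c_1(\cM)\cdot\cZ).
\end{equation}

Now let $\cA$ be a regular model of $A$. A class $\hat z\in\hCh^*(\cA)$ is \emph{admissible} if $\omega(\hat z)=0$ and $\hat z$ is numerically trivial on the special fibers, that is, orthogonal to all vertical cycles of complementary dimension. Let $z$ and $w$ be homologically trivial classes on $A$ whose codimensions add up to $g+1$. Their Beilinson--Bloch pairing \cite{Beilinson,Bloch}, in the form given in \cite[\S2.1]{Zhang10}, is
\begin{equation}\label{eq:BB}
\langle z,w\rangle_{\BB}=\hdeg(\hat z\cdot\hat w)=(\hat z\mid\widetilde w),
\end{equation}
where $\hat z$ is an admissible extension of $z$ and $\hat w=(\widetilde w,\gamma)$ is an arbitrary extension of $w$. K\"unnemann showed that $\cA$ and $\hat z$ exist after a finite extension of $K$; see \cite{Kun98} and \cite[Theorem~1.6]{Kun01}. A finite extension $F/K$ multiplies both sides of Theorem~\ref{thm:bilinear} by $[F:K]$, so we are free to make it.

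\subsection{Adelic line bundles}
Let $X$ be a projective variety over $K$. For integrable adelic line bundles $\bar M_0,\dots,\bar M_r$ and an $r$-dimensional cycle $Z$ on $X$, write $\bar M_0\cdots\bar M_r\cdot[Z]$ for the intersection number of \cite[\S1]{Zhang95}, not divided by $[K:\Q]$. It is symmetric and multilinear, and satisfies the projection formula. If the metrics come from hermitian line bundles on a model, it is the height of the Zariski closure of $Z$ with respect to the product of their first Chern classes. Intersection numbers written without bars are geometric degrees over $K$. A \emph{Fubini--Study metric} on a very ample line bundle is the adelic metric induced, through a projective embedding, by the standard hermitian line bundle $\bar{\cO(1)}$ on $\PP^n_{\cO_K}$.

We use three standard properties; see \cite[\S\S2.3 and~3.2]{BGS} and \cite[\S1]{Zhang95}.
\begin{itemize}
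\item[(H1)] \emph{Change of metrics.} Let $N$ be ample on $X$. If the metrics of the $\bar M_i$ are replaced by other integrable metrics, then $\bar M_0\cdots\bar M_r\cdot[Z]$ changes by at most $C\deg_NZ$ for effective $Z$, with $C$ independent of $Z$.

\item[(H2)] \emph{Positivity.} Suppose that $\bar M_1,\dots,\bar M_r$ have Fubini--Study metrics, and that $\bar H$ comes from a hermitian line bundle on a model, with a global section $s$ of sup-norm at most $1$. If $Z$ is effective and $s$ vanishes identically on none of its components, then
\[
\bar M_1\cdots\bar M_r\cdot\bar H\cdot[Z]\ \ge\ \bar M_1\cdots\bar M_r\cdot[\dv(s|_Z)].
\]
Indeed, by the induction formula for heights, the difference is the degree of an effective vertical cycle against nef line bundles, plus the integral of $-\log\|s\|$ against a non-negative measure.

\item[(H3)] \emph{Products.} Let $Z\subset X$ and $Z'\subset X'$ be cycles, let $\bar M_1,\dots,\bar M_i$ live on $X$, and let $\bar N_1,\dots,\bar N_j$ live on $X'$, where $i+j=\dim Z+\dim Z'+1$. Then $\bar M_1\cdots\bar M_i\cdot\bar N_1\cdots\bar N_j\cdot[Z\times Z']$ equals
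\[
\begin{cases}
(\bar M_1\cdots\bar M_i\cdot[Z])\,(N_1\cdots N_j\cdot[Z'])&\text{if }i=\dim Z+1,\\
(M_1\cdots M_i\cdot[Z])\,(\bar N_1\cdots\bar N_j\cdot[Z'])&\text{if }i=\dim Z,\\
0&\text{otherwise.}
\end{cases}
\]
\end{itemize}

About $\bar Q$ we need only that it is integrable and that, by the theorem of the cube for canonical metrics,
\begin{equation}\label{eq:cube}
([n]\times\id)^*\bar Q=n\bar Q=(\id\times[n])^*\bar Q\qquad(n\in\Z).
\end{equation}

\section{The naive height}\label{sec:naive}
Fix integers $0\le d\le e<g$ and put $k=d+e+1$. In this section $W$ is a variable effective cycle of dimension $d$ on $A$, and all other data are fixed. For two real functions of $W$, we write
\[
\phi(W)\approx\psi(W)\quad\text{if}\quad|\phi(W)-\psi(W)|\le C\deg_LW\ \text{ for some $C$ independent of $W$.}
\]
Let $Y$ be a fixed projective variety with an ample line bundle $N$. The degree of $W\times Y$ with respect to $L+N$ is a constant multiple of $\deg_LW$. Hence, by (H1), \emph{up to $\approx$ an intersection number on $W\times Y$ does not depend on the metrics.}

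We first show that a line bundle on the second factor may be replaced by its divisor.

\begin{lemma}\label{lem:divisor}
Let $Y$ be an integral projective variety of dimension $r\ge1$ over $K$, let $\bar H$ be an integrable adelic line bundle on $Y$, and let $D$ be the divisor of a nonzero rational section $s$ of $H$. Put $l=d+r$. For any integrable adelic line bundles $\bar M_1,\dots,\bar M_l$ on $A\times Y$, we have
\[
\bar M_1\cdots\bar M_l\cdot\bar H\cdot[W\times Y]\ \approx\ \bar M_1\cdots\bar M_l\cdot[W\times D].
\]
\end{lemma}

\begin{proof}
Let $\Delta(\bar M_1,\dots,\bar M_l)$ be the left side minus the right side. It is additive in each $\bar M_i$ and in the pair $(\bar H,s)$, and we may choose the metrics as we like. We may thus assume that the $M_i$ are very ample and that $s$ is a global section. Take the metric of $H$ from a hermitian line bundle on a model of $Y$. After multiplying $s$ by a positive integer and rescaling the archimedean metric, $s$ is a section over this model of sup-norm at most $1$.

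Consider first $\bar B=\bar L+\bar N$, where $\bar N$ is an integrable adelic line bundle on $Y$ with $N$ ample. Expand $\Delta(\bar B,\dots,\bar B)$ by (H3). The two terms containing $\bar L^{d+1}\cdot[W]$ cancel, because $N^{r-1}\cdot H\cdot[Y]=N^{r-1}\cdot[D]$. What remains is
\[
\Delta(\bar B,\dots,\bar B)=\binom ld\bigl(\bar N^r\cdot\bar H\cdot[Y]-\bar N^r\cdot[D]\bigr)\deg_LW\approx0.
\]

Now choose an integer $c$ such that every $M_i'=cB-M_i$ is very ample, and give $M_i$ and $M_i'$ Fubini--Study metrics. By (H2), each of the $2^l$ terms in the expansion of $\Delta(\bar M_1+\bar M{}'_1,\dots,\bar M_l+\bar M{}'_l)$ is non-negative. Therefore
\[
0\le\Delta(\bar M_1,\dots,\bar M_l)\le\Delta(\bar M_1+\bar M{}'_1,\dots,\bar M_l+\bar M{}'_l)\approx c^l\Delta(\bar B,\dots,\bar B)\approx0.\qedhere
\]
\end{proof}

Let $\cA$ be a regular model of $A$. Write $Q$ as a difference of two very ample line bundles, with projective embeddings $\iota_1$ and $\iota_2$. We obtain a closed immersion
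\[
\iota=(\iota_1,\iota_2,p_2):A\times A\longrightarrow(\PP\times\cA)_K,
\qquad \PP=\PP^{n_1}_{\cO_K}\times\PP^{n_2}_{\cO_K},
\]
with $\iota^*\cO(1,-1)\cong Q$. The scheme $\PP\times\cA$ is regular, and its projection $p:\PP\times\cA\to\cA$ is smooth. Let $\xi=c_1(\cO(1,-1))$, and let $\hat\xi\in\hCh^1(\PP\times\cA)$ be its lift given by the standard metrics. Let $\cY_W$ be the Zariski closure of the cycle $\iota_*(W\times A)$ in $\PP\times\cA$.

\begin{defn}
The \emph{naive height} of $W$ with respect to $\hat z\in\hCh^{g-e}(\cA)$ is
\[
h_{\hat z}(W)=(\hat\xi^{\,k}\cdot p^*\hat z\mid\cY_W).
\]
\end{defn}

\begin{prop}\label{prop:naive}
Let $\hat z\in\hCh^{g-e}(\cA)$ be any class, and let $z$ be a cycle on $A$ representing its restriction to the generic fiber. Then
\[
h_{\hat z}(W)\approx\bar Q^k\cdot[W\times z].
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:divisor} with $\bar H$ trivial, the right side depends, up to $\approx$, only on the rational equivalence class of $z$. The assertion is thus linear in $\hat z$, and it suffices to check it on a spanning set.

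Since $\cA$ is regular, the Chern character $K_0(\cA)_\Q\to\Ch^*(\cA)$ is surjective; see \cite[\S\S18.3 and~20.1]{Fulton} or \cite[Theorem~7.3.4]{GS2}. So $\Ch^*(\cA)$ is spanned by products of Segre classes of vector bundles $\cE_1,\dots,\cE_t$. By the definition of Segre classes \cite[\S3.1]{Fulton}, such a product is the push-forward of a product of first Chern classes of line bundles along the smooth morphism
\[
\pi:\cP=\PP(\cE_1)\times_\cA\cdots\times_\cA\PP(\cE_t)\longrightarrow\cA.
\]
Choosing hermitian metrics on these line bundles, we are reduced to two cases.

\emph{Case 1: $\hat z=a(\eta)$ and $z=0$.} By \eqref{eq:functorial}, $h_{\hat z}(W)$ is the integral over $(W\times A)(\CC)$ of a fixed smooth form on the compact manifold $(A\times A)(\CC)$. Its absolute value is at most a constant times the volume of $(W\times A)(\CC)$ for a K\"ahler form representing $c_1(p_1^*L+p_2^*L)$. This volume is a constant multiple of $\deg_LW$, so $h_{\hat z}(W)\approx0$.

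\emph{Case 2: $\hat z=\pi_*\bigl(\hat c_1(\bar\cH_1)\cdots\hat c_1(\bar\cH_r)\bigr)$ for hermitian line bundles $\bar\cH_i$ on $\cP$.} Let $P=\cP_K$, and let $\bar H_i$ be the induced adelic line bundles on $P$. Flat base change, the projection formula and \eqref{eq:functorial} give
\[
h_{\hat z}(W)=\bigl(\hat\xi^{\,k}\cdot\hat c_1(\bar\cH_1)\cdots\hat c_1(\bar\cH_r)\bigm|(\id_\PP\times\pi)^*\cY_W\bigr)
\]
on $\PP\times\cP$. As $\pi$ is flat, the cycle $(\id_\PP\times\pi)^*\cY_W$ has no vertical components. It is therefore the closure of its generic fiber, which is $W\times P$. So $h_{\hat z}(W)$ is an intersection number on $W\times P$, in which $Q$ carries the metric induced by $\iota$. Changing this metric to the canonical one, we get
\[
h_{\hat z}(W)\approx\bar Q^k\cdot\bar H_1\cdots\bar H_r\cdot[W\times P].
\]
Cut $P$ successively by rational sections of $H_r,\dots,H_1$, one component at a time and independently of $W$. This yields a cycle $Z$ representing $c_1(H_1)\cdots c_1(H_r)$. Applying Lemma~\ref{lem:divisor} at each step, and then the projection formula, we obtain
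\[
h_{\hat z}(W)\approx\bar Q^k\cdot[W\times Z]=\bar Q^k\cdot[W\times\pi_*Z].
\]
Finally, $\pi_*Z$ is rationally equivalent to $z$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
We keep the notation of Section~\ref{sec:naive}, and put
\[
\tau(W)=p_{2,*}\bigl(p_1^*W\cdot c_1(Q)^k\bigr)\in\Ch^{e+1}(A),
\qquad
\cT_W=p_*(\xi^k\cdot\cY_W)\in\Ch^{e+1}(\cA).
\]
Then $\tau(W)/k!$ is the component of $\cF_LW$ of codimension $e+1$, and $\cT_W$ restricts to $\tau(W)$ on the generic fiber. The class $\tau(W)$ is homologically trivial, because the cohomology class of $Q$ lies in $H^1(A)\otimes H^1(A)$ and $k>2d$.

\begin{proof}[Proof of Theorem~\ref{thm:bilinear}]
By linearity we may assume that $W$ is effective. For $n\ge1$, put $W_n=n^{-k}[n]_*W$. The projection formula, together with \eqref{eq:cube} and $[n]^*L=n^2L$, gives
\[
\tau(W_n)=\tau(W),\qquad
\bar Q^k\cdot[W_n\times z]=\bar Q^k\cdot[W\times z],\qquad
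\deg_LW_n=n^{2d-k}\deg_LW
\]
for every $e$-dimensional cycle $z$. In particular, $\deg_LW_n\to0$.

Let $\hat z\in\hCh^{g-e}(\cA)$ be any class with $\omega(\hat z)=0$, whose restriction to $A$ is represented by $z$. By \eqref{eq:flat}, used $k$ times, and \eqref{eq:functorial}, we have $h_{\hat z}(W_n)=(\hat z\mid\cT_{W_n})$. Proposition~\ref{prop:naive}, applied to the cycles $W_n$, now gives
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}(\hat z\mid\cT_{W_n})=\bar Q^k\cdot[W\times z].
\end{equation}

Take for $\hat z$ an admissible extension of the given cycle $z$. Every $\cT_{W_n}$ extends $\tau(W)$, so by \eqref{eq:BB} every term of the sequence in \eqref{eq:limit} equals $\langle z,\tau(W)\rangle_{\BB}=k!\,\langle z,\cF_LW\rangle_{\BB}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:cube} with $n=-1$, applying $[-1]_*$ to one factor of a product of two $d$-dimensional cycles changes the sign of its intersection number with $\bar Q^{2d+1}$. Hence
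\[
\bar Q^{2d+1}\cdot[\Ce(V)\times\Ce(V)]=\bar Q^{2d+1}\cdot[V\times V].
\]
For $d<g$, apply Theorem~\ref{thm:bilinear} with $e=d$ and $W=z=\Ce(V)$, and multiply by $(-1)^d/[K:\Q]$. For $d=g$, the cycle $\Ce(V)$ is zero, and the last display shows that both sides of the formula vanish.
\end{proof}

\section{Admissible extensions of the Fourier transform}\label{sec:admissible}
In \cite{Gu} the pairing is computed from an admissible extension of the Fourier transform and an arbitrary extension of the Ceresa cycle. Formula \eqref{eq:limit} was proved without assuming that any admissible extension exists, and it yields this version as well.

\begin{prop}\label{prop:admissible}
Let $\cA$ be any regular model of $A$, let $0\le d\le e<g$, and let $W$ be a cycle of dimension $d$. Then $\tau(W)\in\Ch^{e+1}(A)$ has an admissible extension $\hat\tau$ on $\cA$ such that
\[
\hdeg(\hat z\cdot\hat\tau)=\bar Q^k\cdot[W\times z]
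\]
for every homologically trivial cycle $z$ of dimension $e$ and every arithmetic extension $\hat z$ of $z$.
\end{prop}

\begin{proof}
We may assume that $W$ is effective. Choose a nonempty open set $U\subset\operatorname{Spec}\cO_K$ over which $\cA$ is an abelian scheme, $\iota$ extends to a closed immersion of $\cA_U\times_U\cA_U$, and $\cQ=\iota^*\cO(1,-1)$ satisfies $([2]\times\id)^*\cQ\cong2\cQ$. Over $U$ we have $\cT_W=p_{2,*}(p_1^*\cW\cdot c_1(\cQ)^k)$, where $\cW$ is the closure of $W$, and likewise for $W_n$. If $n$ is a power of $2$, the projection formula then shows that $\cT_{W_n}$ and $\cT_W$ agree over $U$. So $\cT_{W_n}=\cT_W+E_n$, where the cycle $E_n$ is supported in the finitely many fibers outside $U$.

Each real cycle $E$ of dimension $g-e$ in these fibers defines a function $\hat z\mapsto(\hat z\mid E)$ on the classes of curvature zero. Since $\Ch^*(\cA)$ is generated by Chern classes, this function depends only on the numerical class of $E$ in each fiber. These functions therefore form a finite-dimensional vector space \cite[Example~19.1.4]{Fulton}, and such a space is closed under pointwise limits. By \eqref{eq:limit}, there is thus a real vertical cycle $E$ with
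\[
(\hat z\mid\cT_W+E)=\bar Q^k\cdot[W\times z]\qquad\text{whenever }\omega(\hat z)=0.
\]

As $\tau(W)$ is homologically trivial, $\cT_W+E$ lifts to an arithmetic class $\hat\tau$ of curvature zero. Taking for $\hat z$ a vertical cycle, so that $z=0$, we see that $\hat\tau$ is admissible. If $z$ is homologically trivial, we can change the Green current of $\hat z$ so that $\omega(\hat z)=0$. This does not affect $\hdeg(\hat z\cdot\hat\tau)$, because $\omega(\hat\tau)=0$, and the formula follows.
\end{proof}

\begin{thebibliography}{K\"un01}

\bibitem[Bei87]{Beilinson}
A.~Beilinson, \emph{Height pairing between algebraic cycles}, $K$-theory, arithmetic and geometry, Lecture Notes in Math., vol.~1289, Springer, 1987, pp.~1--25.

\bibitem[BGS94]{BGS}
J.-B.~Bost, H.~Gillet, and C.~Soul\'e, \emph{Heights of projective varieties and positive Green forms}, J. Amer. Math. Soc. \textbf{7} (1994), 903--1027.

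\bibitem[Blo84]{Bloch}
S.~Bloch, \emph{Height pairings for algebraic cycles}, J. Pure Appl. Algebra \textbf{34} (1984), 119--145.

\bibitem[dJ96]{deJong}
A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996), 51--93.

\bibitem[Elk89]{Elkik}
R.~Elkik, \emph{Fibr\'es d'intersections et int\'egrales de classes de Chern}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{22} (1989), 195--226.

\bibitem[FL17]{FL}
M.~Fulger and B.~Lehmann, \emph{Positive cones of dual cycle classes}, Algebr. Geom. \textbf{4} (2017), 1--28.

\bibitem[Ful98]{Fulton}
W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[Gao26]{Gao}
J.~Gao, \emph{Adelic intersection theory}, arXiv:2612.24895, 2026.

\bibitem[GS90a]{GS1}
H.~Gillet and C.~Soul\'e, \emph{Arithmetic intersection theory}, Publ. Math. IH\'ES \textbf{72} (1990), 93--174.

\bibitem[GS90b]{GS2}
H.~Gillet and C.~Soul\'e, \emph{Characteristic classes for algebraic vector bundles with Hermitian metric, I, II}, Ann. of Math. (2) \textbf{131} (1990), 163--203, 205--238.

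\bibitem[Gu26]{Gu}
K.~Gu, \emph{The Beilinson--Bloch heights of generalized Ceresa cycles}, arXiv:2609.33223, 2026.

\bibitem[Gub94]{Gubler}
W.~Gubler, \emph{H\"ohentheorie}, Math. Ann. \textbf{298} (1994), 427--455.

\bibitem[K\"un94]{Kun94}
K.~K\"unnemann, \emph{Arakelov Chow groups of abelian schemes, arithmetic Fourier transform, and analogues of the standard conjectures of Lefschetz type}, Math. Ann. \textbf{300} (1994), 365--392.

\bibitem[K\"un98]{Kun98}
K.~K\"unnemann, \emph{Projective regular models for abelian varieties, semistable reduction, and the height pairing}, Duke Math. J. \textbf{95} (1998), 161--212.

\bibitem[K\"un01]{Kun01}
K.~K\"unnemann, \emph{Height pairings for algebraic cycles on abelian varieties}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{34} (2001), 503--523.

\bibitem[Phi91]{Philippon}
P.~Philippon, \emph{Sur des hauteurs alternatives. I}, Math. Ann. \textbf{289} (1991), 255--283.

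\bibitem[Zha95]{Zhang95}
S.-W.~Zhang, \emph{Small points and adelic metrics}, J. Algebraic Geom. \textbf{4} (1995), 281--300.

\bibitem[Zha10]{Zhang10}
S.-W.~Zhang, \emph{Gross--Schoen cycles and dualising sheaves}, Invent. Math. \textbf{179} (2010), 1--73.

\end{thebibliography}
\end{document}
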